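\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Xc}{\mathcal X}
\newcommand{\rmd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The rate of synchronization by noise\\ and the return of the pitchfork bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
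\maketitle

\begin{abstract}
We determine the exact exponential rate at which additive noise synchronizes a class of order-preserving gradient systems. The class contains the pitchfork normal form, cooperative networks and the stochastic Allen--Cahn equation on the circle. If $\Lambda$ is the moment Lyapunov function, the probability that the system has not synchronized by time $t$ decays at the rate $-\inf_{p\ge1}\Lambda(p)$. When $\Lambda'(1)\le0$ this is the large deviations rate for positive finite-time Lyapunov exponents. Otherwise it is strictly smaller and equals the spectral gap. The change of regime is a dynamical bifurcation. Conditioning two solutions to end in different wells produces a stationary noise, under which the equation has a stationary solution with Lyapunov exponent $\Lambda'(1)$. When this exponent becomes positive, two attracting random equilibria split off from that solution. For the pitchfork normal form this happens at exactly one parameter value.
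\end{abstract}

\section{Introduction}

An ordinary differential equation that passes through a pitchfork bifurcation acquires a memory: solutions that start in different basins stay apart forever. Additive noise erases this memory. For
\begin{equation}\label{eq:pitch}
\rmd X_t=(\alpha X_t-X_t^3)\,\rmd t+\sigma\,\rmd W_t ,\qquad \sigma>0,
\end{equation}
Crauel and Flandoli \cite{CF} showed that solutions driven by the same noise converge to one another for every $\alpha$. In this sense the bifurcation is destroyed.

A trace of it survives in the \emph{finite-time Lyapunov exponents} (FTLE) $t^{-1}\log\varphi_t'(x)$ of the flow $\varphi_t$. They are negative for $\alpha<0$, and positive with positive probability for $\alpha>0$ \cite{CDLR}. Blessing, Blumenthal, Breden and Engel \cite{BBBE} showed that this probability decays like $e^{-t\Ic_\alpha(0)}$, where
\[
\Ic_\alpha(0)=-\inf_p\Lambda(p),\qquad \Lambda(p)=\lim_{t\to\infty}\frac1t\log\E\,\varphi_t'(x)^p .
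\]
They proposed $\Ic_\alpha(0)$ as a measure of transient non-synchronization. For $\sigma=1$ they certified that it has a local minimum near $\alpha=1.227$, and suggested that synchronization is weakest there.

The FTLE, however, describe infinitesimally close initial conditions. Two basic questions therefore remain. How likely is it that two given solutions are still apart at a late time? And do the rare realizations that keep them apart carry an actual bifurcation of the dynamics?

\subsubsection*{Summary of this paper}

We answer both questions for equation \eqref{eq:pitch}, for networks of such equations, and for the stochastic Allen--Cahn (Chafee--Infante) equation on the circle. The general results allow multi-well nonlinearities, and the noise need not be small. Write $g$ for the spectral gap of the Markov semigroup and $\chi=\Lambda'(1)$. We obtain the following.
\begin{itemize}
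\item[(a)] \emph{The rate of synchronization} (Theorem \ref{thm:rate}). The probability that two ordered solutions are still $\delta$-apart at time $t$ is $e^{-\kappa t+o(t)}$, where
\[
\kappa=-\inf_{p\ge1}\Lambda(p)=\begin{cases}\Ic(0)&\text{if }\chi\le0,\\ g<\Ic(0)&\text{if }\chi>0.\end{cases}
\]
The same rate governs the diameter of the image of the whole phase space.
\item[(b)] \emph{A bifurcation of the conditioned system} (Theorems \ref{thm:Q} and \ref{thm:bif}). The noise, conditioned on two solutions ending in different wells, converges to a stationary law $\Q$. Under $\Q$ there is a stationary solution $z$ with top Lyapunov exponent $\chi$. If $\chi<0$, it attracts everything. If $\chi>0$, there are random equilibria $a^-<z<a^+$, and $a^\pm$ together attract an open and dense set.
\item[(c)] \emph{Sharp asymptotics} (Theorem \ref{thm:yaglom}). If $\chi>0$, the two-point motion conditioned to stay apart has a limit law, which we express through $(a^-,a^+)$.
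\item[(d)] \emph{The location of the transition} for the pitchfork normal form and the Allen--Cahn equation (Section \ref{sec:examples}).
\end{itemize}
The constraint $p\ge1$ has a simple heuristic explanation. Stretching by $e^{rt}$ at a given point has probability about $e^{-t\Ic(r)}$, where $\Ic$ is the Legendre transform of $\Lambda$. To keep the ends of an interval apart, it is enough to stretch any one of its $e^{rt}$ subintervals of length $e^{-rt}$. This suggests the rate $\inf_{r\ge0}(\Ic(r)-r)$, which is $\kappa$.

\subsubsection*{Consequences for the stochastic pitchfork}

For \eqref{eq:pitch} there is a single threshold $\alpha_c=a_c\sigma$, with $\frac12<a_c<\frac32$, and the picture is as follows.
\begin{center}
\begin{tabular}{l|l|l}
parameter & rate of synchronization & attractor under $\Q$\\ \hline
$0<\alpha<\alpha_c$ & $\kappa=\Ic_\alpha(0)$ & one point\\
$\alpha>\alpha_c$ & $\kappa=g<\Ic_\alpha(0)$ & an interval with exactly three equilibria
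\end{tabular}
\end{center}
Thus the interpretation proposed in \cite{BBBE} is exactly right up to $\alpha_c$ and fails beyond it. The true rate $\kappa$ is strictly decreasing in $\alpha$, so the local minimum of $\Ic_\alpha(0)$ is not a point of weakest synchronization. The pitchfork itself reappears in the conditioned system, at $\alpha_c$ instead of $0$.

\subsection*{Previous work}

\noindent{\bf Synchronization by noise.} The result of \cite{CF} was extended to the Chafee--Infante equation in \cite{CCLR}, and to general order-preserving systems in \cite{FGS}. Exponential upper bounds for order-preserving SPDE were proved in \cite{BuS,GT}. Recent papers \cite{Mon,KLS} characterize $L^p$ contraction of a diffusion, uniformly over pairs of initial conditions, through its linearization. The upper bound in Theorem \ref{thm:rate} is the same Minkowski argument. To our knowledge the matching lower bound, which needs different proofs in the two regimes, is new even for \eqref{eq:pitch}.

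\medskip
\noindent{\bf Large deviations and stochastic bifurcations.} Baxendale and Stroock \cite{BS} used moment Lyapunov exponents to study the two-point motion near the diagonal on compact manifolds. Their large deviations theory was extended to noncompact spaces in \cite{BBBE,Bax}, and the FTLE transition for the Chafee--Infante equation was found in \cite{BEN}. Engel, Lamb and Rasmussen \cite{ELR} introduced Lyapunov exponents conditioned on one trajectory staying in a chosen domain. We condition on a two-point event instead, and the limit does not depend on the set used to define it. Infinite-dimensional equations and the link with conditioned exponents are both listed as open directions in \cite[Section 6]{BBBE}.

\medskip
\noindent{\bf Methods.} The semigroup acting on gradients in Lemma \ref{lem:ground} is that of Helffer and Sj\"ostrand \cite{HS}. The identity $\Lambda(1)=-g$ is classical in one dimension \cite{CW}, and increasing second eigenfunctions are known for ferromagnetic Glauber dynamics \cite{Nacu}. The solution $z$ plays the role of a spine, as in \cite{LPP}, and our Doob transform of an interval-valued process is related to the duality of \cite{DF}. A dichotomy like that in (a) is known for subcritical branching processes in a random environment, where the infimum is over $p\in[0,1]$ \cite{GKV}.

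\section{Preliminaries}\label{sec:prelim}

This section fixes the setting and collects basic estimates. Lemmas \ref{lem:R}, \ref{lem:smooth}, \ref{lem:Lambda} and \ref{lem:hold} are proved in Appendix \ref{app}. Positive constants $c,C$ may change from line to line.

\subsection{The stochastic flow}

We consider
\begin{equation}\label{eq:main}
\rmd u_t=(Au_t+f(u_t))\,\rmd t+\sigma\,\rmd W_t,\qquad\sigma>0,
\end{equation}
on $E=C(\Xc)$, in either of the following settings.
\begin{itemize}
\item[(1)] $\Xc$ is finite and $m$ is its uniform probability measure. The matrix $A$ is symmetric and irreducible, with nonnegative off-diagonal entries and zero row sums. If $\Xc$ is a point, then $A=0$ and \eqref{eq:main} is a scalar SDE.
\item[(2)] $\Xc=\R/\Z$, $m$ is Lebesgue measure, and $A=\nu\partial_x^2$ with $\nu>0$.
\end{itemize}
Here $W$ is a two-sided cylindrical Wiener process on $H=L^2(m)$, with law $\P$. We write $\la\cdot,\cdot\ra$ for the inner product of $H$, and $\|\cdot\|$ for the supremum norm and the operator norm on $E$. Real numbers are identified with constant functions, and $u<v$ means strict inequality at every point. In both settings $e^{tA}$ is a symmetric Markov semigroup, compact on $E$ for $t>0$. The kernel of $e^A$ with respect to $m$ lies between two positive constants.

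\begin{ass}
The function $f$ is $C^2$, and
\[
\alpha:=\sup f'<\infty,\qquad |f''(x)|\le C(1+|x|),\qquad xf(x)\le C-cx^4 .
\]
\end{ass}

We use the following standard facts \cite{Cer,DPZ}. The mild solution of \eqref{eq:main} is a continuous function of the initial condition and of the stochastic convolution $Z_t=\sigma\int_0^te^{(t-r)A}\rmd W_r$. The law of $Z$ has full support among the paths in $C([0,T],E)$ that start at $0$. The Markov semigroup $P_t$ is reversible for a Gibbs probability measure $\pi$ with full support.

We write $\varphi_{s,t}$ for the flow, $\varphi_t=\varphi_{0,t}$, and $\theta^t$ for the time shift. The $\sigma$-algebra $\Fc_{s,t}$ is generated by the increments of $W$ in $[s,t]$. The symbol $\E_\pi$ indicates an initial condition with law $\pi$, independent of the future noise.

The derivative $K_{s,t}(u)=\mathrm D\varphi_{s,t}(u)$ is the evolution operator of $\partial_rv=(A+f'(u_r))v$, where $u_r=\varphi_{s,r}u$. We put $K_t=K_{0,t}$. The difference of two solutions solves the same equation, with $f'$ averaged over the segment between them. By the Feynman--Kac formula, such evolution operators are positive and increase with the potential. Hence $\varphi_t$ is $e^{\alpha t}$-Lipschitz, and $\varphi_tu<\varphi_tv$ whenever $u\le v$, $u\ne v$ and $t>0$. On nonnegative functions,
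\begin{equation}\label{eq:FK}
\exp\Big(-C\int_s^t(1+\|u_r\|^2)\,\rmd r\Big)e^{(t-s)A}\le K_{s,t}\le e^{\alpha(t-s)}e^{(t-s)A}.
\end{equation}

\begin{lem}\label{lem:R}
There is an $\Fc_{0,2}$-measurable $R\ge1$, with $\E e^{bR^2}<\infty$ for all $b$, such that for all $u\in E$
\[
\|\varphi_tu\|\le R+\|u\|\quad(0\le t\le2),\qquad \|\varphi_tu\|\le R\quad(1\le t\le2).
\]
For $t>0$ the set $\varphi_t(E)$ is relatively compact.
\end{lem}

Put $R_j=R\circ\theta^j$. Separating even and odd indices, we get for any sum over $n$ distinct integers
\begin{equation}\label{eq:Rsum}
\E\exp\Big(b\sum R_j^2\Big)\le\big(\E e^{2bR^2}\big)^{n/2}.
\end{equation}
The monotone limits $\varphi_t(\pm\infty)=\lim_{r\to\pm\infty}\varphi_t(r)$ exist in $E$ and are solutions for $t>0$. An \emph{ordered pair} consists of two distinct elements $u^-\le u^+$ of $E\cup\{\pm\infty\}$. For such a pair we set
\[
D_t=\|\varphi_tu^+-\varphi_tu^-\| .
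\]
For the pair $(-\infty,+\infty)$, this is the diameter of $\varphi_t(E)$.

\begin{lem}\label{lem:smooth}
\begin{itemize}
\item[(a)] If $\Psi$ is bounded and measurable, then $P_1\Psi$ is $C^1$. Its gradient is a continuous map $E\to H$, bounded by $C\|\Psi\|_\infty$.
\item[(b)] We have $\sup_E|P_2\Psi|\le C\|\Psi\|_{L^2(\pi)}$. The generator has discrete spectrum in $L^2(\pi)$ and a spectral gap $g>0$. There is an integer $t_0\ge4$ such that
\begin{equation}\label{eq:doeblin}
\tfrac12\pi\le P_t(u,\cdot)\le2\pi\qquad\text{for all }u\in E,\ t\ge t_0 .
\end{equation}
\end{itemize}
\end{lem}

\subsection{Moment Lyapunov exponents}

Besides $\|K_t\|=\max K_t1$, we use $\ell_t=\min K_t1$ and $J_t=\la1,K_t1\ra$. Along a solution, $\|K_t\|$ is submultiplicative and $\ell_t$ is supermultiplicative. By \eqref{eq:FK},
\begin{equation}\label{eq:compare}
\ell_t\le J_t\le\|K_t\|,\qquad \|K_{t+1}\|\le CJ_t,\qquad \ell_{t+1}\ge c\exp\Big(-C\int_t^{t+1}\|u_r\|^2\rmd r\Big)J_t .
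\end{equation}

\begin{lem}\label{lem:Lambda}
For $p\ge0$ the limit $\Lambda(p)=\lim_{t\to\infty}t^{-1}\log\sup_u\E\|K_t(u)\|^p$ exists, and $\Lambda$ is finite and convex. The same limit is obtained from $\E_\pi J_t^p$, from $\E_\pi\ell_t^p$, and from $\E\|K_t(u)\|^p$ for any fixed $u$.
\end{lem}

We define $\Ic(0)=-\inf_{p\ge0}\Lambda(p)$. For \eqref{eq:pitch} this is the number $\Ic_\alpha(0)$ of \cite{BBBE}. Negative $p$ do not contribute there, because $\Lambda$ is convex and $\Lambda(1)<\Lambda(0)$, as we show below.

If $\alpha\le0$, distances between solutions never increase. Otherwise a translation of $u$ allows us to suppose that $f'(0)>0$. In that case let $\delta_0$ be the length of the largest interval around $0$ on which $x(f(x)-f(0))>0$ for $x\ne0$. For $f(x)=\alpha x-x^3$ we have $\delta_0=2\sqrt\alpha$.

\begin{lem}\label{lem:hold}
Suppose that $f'(0)>0$.
\begin{itemize}
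\item[(a)] There is $r_0>0$ such that $\E_\pi\ell_L^p\ge e^{L(pr_0-C)}$ for all $p\ge0$ and all integers $L\ge1$.
\item[(b)] Let $\delta<\delta_0$ and $M,\eta>0$. There is $T$ such that $\P(\|\varphi_t(u+\eta)-\varphi_t(u-\eta)\|>\delta)$ is bounded away from zero for $\|u\|\le M$ and $t$ in any compact subset of $[T,\infty)$.
\end{itemize}
\end{lem}

The last estimate passes from infinitesimal to finite separations.

\begin{lem}\label{lem:lin}
For every $N$ there is $\eta_N>0$ with the following property. If $\sup_{t\le N}\|\varphi_tu\|\le M$, where $M\ge1$, and if $0<\eta\le\eta_N/M$, then
\[
\varphi_N(u+\eta)\ge\varphi_Nu+\tfrac12\eta\,\ell_N(u),\qquad \varphi_N(u-\eta)\le\varphi_Nu-\tfrac12\eta\,\ell_N(u).
\]
\end{lem}
\begin{proof}
The difference $\varphi_t(u\pm\eta)-\varphi_tu$ has norm at most $\eta e^{|\alpha|N}$. For small $\eta_N$, the potential in its equation therefore differs from $f'(\varphi_tu)$ by at most $CM\eta e^{|\alpha|N}\le N^{-1}\log2$.
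\end{proof}

\section{Synchronization rates and random bifurcations}

Throughout this section, either of the settings (1) and (2) is allowed.

\subsection{Main results}

\begin{thm}\label{thm:rate}
We have $\Lambda(1)=-g$, and $\Lambda$ is differentiable at $1$. Put $\chi=\Lambda'(1)$. Suppose that $f'(0)>0$ and $0<\delta<\delta_0$. Then for every ordered pair
\[
\lim_{t\to\infty}\frac1t\log\P(D_t>\delta)=-\kappa,\qquad\text{where }\kappa=-\inf_{p\ge1}\Lambda(p).
\]
\begin{itemize}
\item[(a)] If $\chi\le0$, then $\kappa=\Ic(0)$.
\item[(b)] If $\chi>0$, then $\kappa=g<\Ic(0)$, and $ce^{-gt}\le\P(D_t>\delta)\le Ce^{-gt}$ for large $t$.
\end{itemize}
\end{thm}

\begin{rmk}
For $f(x)=\alpha x-x^3$ the range of $\delta$ cannot be extended beyond $\delta_0$. Indeed $(f(x)-f(y))/(x-y)\le\alpha-(x-y)^2/4$, so $\limsup D_t\le2\sqrt\alpha$ for every realization of the noise.
\end{rmk}

We next describe the realizations that keep two solutions on different sides of a boundary. A set $U\subset E$ is \emph{increasing} if $v\ge u\in U$ implies $v\in U$. An example is $\{u:\la1,u\ra>0\}$.

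\begin{thm}\label{thm:Q}
There is a stationary and mixing law $\Q$ for the noise, equivalent to $\P$ on bounded time intervals, with the following properties.
\begin{itemize}
\item[(a)] Let $(u^-,u^+)$ be an ordered pair, and let $U$ be an increasing Borel set with $0<\pi(U)<1$. Then for large $T$ and $0\le s\le t\le T$,
\[
\sup_{B\in\Fc_{s,t}}\big|\P(B\mid\varphi_Tu^+\in U,\ \varphi_Tu^-\notin U)-\Q(B)\big|\le C\big(e^{-cs}+e^{-c(T-t)}\big).
\]
\item[(b)] On a stationary and mixing extension $\hat\Q$ of $\Q$, equation \eqref{eq:main} has a stationary solution $(z_t)_{t\in\R}$ with $\lim t^{-1}\log\|K_t(z_0)\|=\chi$ almost surely.
\end{itemize}
\end{thm}

The flow is also defined under $\Q$, because $\Q$ is locally equivalent to $\P$. The monotone limits
\[
a_t^\pm=\lim_{s\to-\infty}\varphi_{s,t}(\pm\infty)
\]
are random equilibria, that is, stationary solutions which are functions of the noise. They are the least and the greatest elements of the pullback attractor, so $a^-\le z\le a^+$.

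\begin{thm}\label{thm:bif}
The following hold $\hat\Q$-almost surely.
\begin{itemize}
\item[(a)] If $\chi<0$, then $a^-=z=a^+$, and the diameter of $\varphi_t(E)$ tends to zero exponentially fast.
\item[(b)] If $\chi>0$, then $a^-<z<a^+$. There are disjoint random open sets $O^+\supset\{u>z_0\}$ and $O^-\supset\{u<z_0\}$, whose union is dense in $E$, such that for every random initial condition $u$
\[
\mathbf 1_{\{u\in O^\pm\}}\,\|\varphi_tu-a_t^\pm\|\to0\quad\text{in probability.}
\]
\item[(c)] If $\chi>0$ and $\Xc$ is a point, then $z$ is a function of the noise, and $a^-,z,a^+$ are the only random equilibria.
\end{itemize}
\end{thm}

In the next result, $\psi$ is the bounded and strictly increasing eigenfunction for $g$ constructed in Lemma \ref{lem:ground}, and $\psi(\pm\infty)=\lim_{r\to\pm\infty}\psi(r)$.

\begin{thm}\label{thm:yaglom}
Suppose that $\chi>0$. Let $\Gamma$ be a bounded continuous function on $E\times E$ that vanishes on $\{\|x-y\|\le\delta\}$ for some $\delta>0$. Then for every ordered pair
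\begin{equation}\label{eq:yaglom}
\lim_{t\to\infty}e^{gt}\,\E\,\Gamma(\varphi_tu^-,\varphi_tu^+)=\big(\psi(u^+)-\psi(u^-)\big)\,\E_\Q\!\left[\frac{\Gamma(a_0^-,a_0^+)}{\psi(a_0^+)-\psi(a_0^-)}\right].
\end{equation}
The same holds for $\Gamma=\mathbf 1_{\{\|x-y\|>\delta\}}$, for all but countably many $\delta>0$.
\end{thm}

In this regime, conditioning directly on non-synchronization also leads to $\Q$.

\begin{cor}\label{cor:Qprocess}
Suppose that $\chi>0$ and $f'(0)>0$. For all but countably many $\delta\in(0,\delta_0)$, every ordered pair and every $B\in\Fc_{0,t}$,
\[
\lim_{s\to\infty}\lim_{T\to\infty}\P(\theta^sW\in B\mid D_T>\delta)=\Q(B).
\]
\end{cor}

\subsection{Proofs}

\subsubsection*{The semigroup on gradients}

Let $\Hc=L^2(\pi\otimes m)$, viewed as a space of $H$-valued functions on $E$, with inner product $(\cdot,\cdot)$. For such functions $\|\cdot\|_\infty$ is the supremum over $E\times\Xc$. Define
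\[
S^t\Phi(u)=\E\big[K_t(u)^*\Phi(\varphi_tu)\big].
\]
By the chain rule, $\nabla P_{t+1}\Psi=S^t\nabla P_1\Psi$ for bounded measurable $\Psi$.

\begin{lem}\label{lem:ground}
The gap $g$ is a simple eigenvalue. It has a bounded $C^1$ eigenfunction $\psi$ whose gradient $F$ is bounded and strictly positive, with $(F,F)=1$ and $S^tF=e^{-gt}F$. For $t\ge t_0+1$, $\Phi\in\Hc$ and bounded measurable $\Psi$,
\begin{align}
\|e^{gt}S^t\Phi-(\Phi,F)F\|_\infty&\le Ce^{-ct}\|\Phi\|_\Hc,\label{eq:Sgap}\\
\|e^{gt}\nabla P_t\Psi-c_\Psi F\|_\infty&\le Ce^{-ct}\|\Psi\|_\infty,\label{eq:Pgap}
\end{align}
where $c_\Psi$ is a constant. We have $c_\psi=1$, and $c_\Psi>0$ if $\Psi$ is increasing and not $\pi$-a.s.\ constant.
\end{lem}

\begin{proof}
Reversing time in a stationary solution preserves its law and turns $K_t$ into $K_t^*$. So $S^t$ is a semigroup of self-adjoint operators, with norm at most $e^{\alpha t}$. By \eqref{eq:FK} and \eqref{eq:doeblin}, $S^{t_0}$ is positivity improving and $\|S^{t_0}\Phi\|_\infty\le C\|\Phi\|_\Hc$. In particular $S^{t_0}$ is Hilbert--Schmidt. By the Perron--Frobenius theorem its top eigenvalue is simple, with a positive normalized eigenfunction $F$.

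All $S^t$ commute with $S^{t_0}$, so $S^tF=e^{-g't}F$ for some $g'$. The version $F=e^{g't_0}S^{t_0}F$ is bounded and strictly positive everywhere. Applying $S^{t_0}$ to the spectral expansion of $S^{t-t_0}\Phi$ gives \eqref{eq:Sgap} with $g'$ in place of $g$. Taking $\Phi=1$ shows that $F:E\to H$ is continuous. Taking $\Phi=\nabla P_1\Psi$ gives \eqref{eq:Pgap} with $g'$ in place of $g$, and with $c_\Psi=e^{g'}(\nabla P_1\Psi,F)$.

If $\Psi$ is increasing, then $\nabla P_1\Psi\ge0$. So $c_\Psi>0$ unless $P_1\Psi$ is constant. Since $P_1$ is injective on $L^2(\pi)$, that happens only if $\Psi$ is $\pi$-a.s.\ constant.

A function with $\pi$-mean zero is determined by its gradient, and $\|u\|$ is in $L^2(\pi)$. Hence \eqref{eq:Pgap} provides a $C^1$ function $\psi$, with mean zero and $\nabla\psi=F$, such that for all bounded $\Psi$
\[
e^{g't}\Big(P_t\Psi-\int\Psi\,\rmd\pi\Big)\to c_\Psi\psi\qquad\text{in }L^2(\pi).
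\]
It follows that $P_t\psi=e^{-g't}\psi$. All eigenfunctions are bounded, by Lemma \ref{lem:smooth}(b). Taking $\Psi$ to be any nonconstant eigenfunction shows that its eigenvalue is at least $g'$, with equality only for multiples of $\psi$. So $g'=g$, and this eigenvalue is simple. Finally $c_\psi=(F,F)=1$.
\end{proof}

Since $\E J_t(u)=\la1,S^t1(u)\ra$, we conclude from \eqref{eq:Sgap} and \eqref{eq:compare} that
\begin{equation}\label{eq:first}
\Lambda(1)=-g,\qquad \sup_u\E\|K_t(u)\|\le Ce^{-gt}.
\end{equation}
Next, integrate $K_{1,t}$ along the segment between $\varphi_1u^-$ and $\varphi_1u^+$. This segment has length at most $2R$ and is independent of $\Fc_{1,t}$. For $p\ge1$ and $t\ge1$, Minkowski's inequality gives
\begin{equation}\label{eq:upper}
\E D_t^p\le C_p\sup_u\E\|K_{t-1}(u)\|^p .
\end{equation}
In particular $\E D_t\le Ce^{-gt}$, uniformly over ordered pairs.

\subsubsection*{Proof of Theorem \ref{thm:Q}}

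\emph{Step 1: construction of $\Q$.} Let $\hat\P$ be the law of the two-sided stationary solution $(z_t)$ with marginal $\pi$. The increments of $W$ on an interval are functions of $z$ on that interval. On paths over $[s,t]$, define $\hat\Q$ by its density
\[
e^{g(t-s)}\la K_{s,t}(z_s)F(z_s),F(z_t)\ra
\]
with respect to $\hat\P$. This density is bounded and positive. The identity $S^tF=e^{-gt}F$ makes the densities consistent under extension of the interval to the right, and reversibility does the same on the left. They therefore define a stationary law $\hat\Q$. Let $\Q$ be the law of $W$ under $\hat\Q$.

For a function $G$ of the path on $[s,t]$, put $S[G]\Phi(u)=\E_{\hat\P}[G\,K_{s,t}^*\Phi(z_t)\mid z_s=u]$. Then
\begin{equation}\label{eq:SG}
\E_{\hat\Q}G=e^{g(t-s)}(F,S[G]F),\qquad |S[G]\Phi|\le\|G\|_\infty S^{t-s}|\Phi| .
\end{equation}
Let $G_1,G_2$ be bounded functions of the path on two intervals of total length $L$, separated by a gap of length $r$. Then $\E_{\hat\Q}[G_1G_2]=e^{g(L+r)}(F,S[G_1]S^rS[G_2]F)$. By \eqref{eq:Sgap} this tends to $\E_{\hat\Q}G_1\,\E_{\hat\Q}G_2$ as $r\to\infty$. So $\hat\Q$ is mixing.

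\medskip
\emph{Step 2: the conditional limit.} Let $\Psi$ be bounded and measurable, and let $G$ be $\Fc_{s,t}$-measurable with $|G|\le1$. We claim that, if $s$ and $T-t$ are large,
\begin{equation}\label{eq:key}
e^{gT}\,\E\big[G\big(\Psi(\varphi_Tu^+)-\Psi(\varphi_Tu^-)\big)\big]=c_\Psi\big(\psi(u^+)-\psi(u^-)\big)\E_\Q G+O\big(e^{-cs}+e^{-c(T-t)}\big).
\end{equation}
First suppose that $u^\pm\in E$, and put $v=u^+-u^-$. By the chain rule and the Markov property, the left side equals
\[
e^{gT}\int_0^1\big\la v,\big(S^sS[G]\nabla P_{T-t}\Psi\big)(u^-+rv)\big\ra\,\rmd r .
\]
Use \eqref{eq:Pgap} to replace $e^{g(T-t)}\nabla P_{T-t}\Psi$ by $c_\Psi F$. By \eqref{eq:SG} and the bound $\|S^t1\|_\infty\le Ce^{-gt}$, the error is $O(\|v\|e^{-c(T-t)})$. The function $e^{g(t-s)}S[G]F$ is bounded in absolute value by $F$. So \eqref{eq:Sgap} and \eqref{eq:SG} give
\[
e^{gt}S^sS[G]F=(\E_\Q G)F+O(e^{-cs}).
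\]
Integrating along the segment proves \eqref{eq:key}, with an error proportional to $\|v\|$. If $u^-$ or $u^+$ is infinite, condition on $\Fc_{0,1}$ and use $\E D_1<\infty$ and $P_1\psi=e^{-g}\psi$.

For $\Psi=\mathbf 1_U$, the difference $\Psi(\varphi_Tu^+)-\Psi(\varphi_Tu^-)$ is the indicator of the conditioning event, and $c_\Psi>0$. Dividing \eqref{eq:key} for $G=\mathbf 1_B$ by \eqref{eq:key} for $G=1$ proves (a). When $s$ or $T-t$ is bounded, (a) holds trivially for large $C$.

\medskip
\emph{Step 3: the exponent.} By Kingman's theorem, $t^{-1}\log\|K_t(z_0)\|$ converges $\hat\Q$-a.s.\ and in mean to a constant $\hat\chi$. By \eqref{eq:compare}, also $N^{-1}\E_{\hat\Q}\log\ell_N\to\hat\chi$. We show that $\Lambda'(1)$ exists and equals $\hat\chi$.

Fix $N\ge t_0$, and let $\xi$ be $\log\|K_N\|$ or $\log\ell_N$. By \eqref{eq:FK} and Lemma \ref{lem:R}, $\xi$ has all exponential moments under $\hat\P$. The law of $(z_0,z_N)$ under $\hat\P$ is at most $2\pi\otimes\pi$. The Cauchy--Schwarz inequality then gives
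\[
\|S[G]\|_{\Hc\to\Hc}\le\sqrt2\,e^{\alpha N}\|G\|_{L^2(\hat\P)}
\]
for functions $G$ of the path on $[0,N]$. So $\eps\mapsto S[e^{\eps\xi}]$ is an analytic family of operators, equal to $S^N$ at $\eps=0$. By first-order perturbation theory for a simple isolated eigenvalue \cite{Kato}, its spectral radius is $e^{-gN}(1+\eps\,\E_{\hat\Q}\xi+O(\eps^2))$.

Take $\xi=\log\|K_N\|$ for $\eps>0$, and $\xi=\log\ell_N$ for $\eps<0$. In both cases $J_{nN}^\eps\le\prod_{j<n}e^{\eps\xi\circ\theta^{jN}}$, and hence $\E_\pi J_{nN}^{1+\eps}\le(1,S[e^{\eps\xi}]^n1)$. Therefore
\[
\Lambda(1+\eps)\le-g+\eps N^{-1}\E_{\hat\Q}\xi+O(\eps^2).
\]
Letting $\eps\to0$ and then $N\to\infty$ gives $\Lambda'(1+)\le\hat\chi\le\Lambda'(1-)$. By convexity both are equalities. \qed

\subsubsection*{A Doob transform of the two-point motion}

For an ordered pair, put $X^\pm_t=\varphi_tu^\pm$ and $h_t=\psi(X_t^+)-\psi(X_t^-)>0$. Then $e^{gt}h_t$ is a $\P$-martingale. Let $\P^{u^-,u^+}$ be the law on $\Fc_{0,\infty}$ that has density $e^{gt}h_t/h_0$ on $\Fc_{0,t}$. Under this law and given $\Fc_{0,s}$, the shifted noise $\theta^sW$ has law $\P^{X_s^-,X_s^+}$. Taking $\Psi=\psi$ and $T\to\infty$ in \eqref{eq:key}, we obtain
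\begin{equation}\label{eq:TV}
\sup_{B\in\Fc_{s,\infty}}\big|\P^{u^-,u^+}(B)-\Q(B)\big|\le Ce^{-cs}.
\end{equation}
We also have
\begin{equation}\label{eq:ac}
\Q\ll\P^{-\infty,+\infty}\quad\text{on }\Fc_{0,\infty}.
\end{equation}
To see this, note that every $\P^{x,y}$ is bounded by a multiple of $\P^{-\infty,+\infty}$, because $\psi$ and the flow are increasing. If $B$ is null for $\P^{-\infty,+\infty}$, then so is $\theta^{-s}B$, by conditioning on $\Fc_{0,s}$. Hence $\Q(B)=\Q(\theta^{-s}B)\le Ce^{-cs}$ for all $s$.

\begin{lem}\label{lem:split}
If $\chi>0$, then $a^-<z<a^+$ almost surely under $\hat\Q$.
\end{lem}
\begin{proof}
Choose $N$ with $\E_{\hat\Q}\log(\ell_N/2)>0$. Let $\xi_j$ be the value of $\log(\ell_N/2)$ along $z$ on $[jN,(j+1)N]$. Let $M_j$ be the supremum of $1+\|z_t\|$ on that interval, and put $y_j=\log(\eta_N/M_j)$. Both sequences are stationary and integrable.

For a solution above $z$, let $s_j$ be the logarithm of its minimal pointwise distance from $z$ at time $jN$. Lemma \ref{lem:lin} and order preservation give $s_{j+1}\ge\min(s_j,y_j)+\xi_j$. Apply this to the solution started from $+\infty$ at time $-nN$, and let $n\to\infty$. We get
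\[
\log\min(a_0^+-z_0)\ge\inf_{j\ge1}\big(y_{-j}+\xi_{-j}+\dots+\xi_{-1}\big).
\]
By the ergodic theorem the expression in brackets tends to $+\infty$, so the infimum is finite. The argument for $a^-$ is symmetric.
\end{proof}

The closure of $\varphi_1(E)$ is a random compact set, so its law is tight. Fix increasing compact sets $\Kc_k$ such that the probability of $\varphi_1(E)\subset\Kc_k$ tends to $1$ under both $\P$ and $\Q$. Since $\psi$ is continuous and strictly increasing,
\begin{equation}\label{eq:strict}
\inf\{\psi(y)-\psi(x):x,y\in\Kc_k,\ x\le y,\ \|x-y\|\ge\eps\}>0\qquad\text{for all }k\text{ and }\eps>0 .
\end{equation}

The next lemma is the main step. It says that a pair conditioned to stay apart merges with the extremal solutions. It is the reason why there are exactly two attracting states.

\begin{lem}\label{lem:merge}
Suppose that $\chi>0$, and fix an ordered pair. For an integer $s\ge0$ let $Y_t^\pm=\varphi_{s,t}(\pm\infty)$. With $\P^{u^-,u^+}$-probability at least $1-Ce^{-cs}$,
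\[
\psi(Y_t^+)-\psi(X_t^+)\to0\quad\text{and}\quad\psi(X_t^-)-\psi(Y_t^-)\to0 .
\]
\end{lem}

\begin{proof}
Let $B_s\in\Fc_{s,\infty}$ be the event that, for some $k$, there are infinitely many integers $n$ with
\begin{equation}\label{eq:good}
\varphi_{n-1,n}(E)\subset\Kc_k\quad\text{and}\quad\psi(Y_n^+)-\psi(Y_n^-)\ge1/k .
\end{equation}
Under $\Q$ we have $Y^-\le a^-<a^+\le Y^+$, so $\Q(B_s)=1$ by ergodicity. By \eqref{eq:TV}, $\P^{u^-,u^+}(B_s)\ge1-Ce^{-cs}$. From now on we work under $\P^{u^-,u^+}$.

For $t\ge s+1$ the ratios
\[
r_t=\frac{\psi(Y_t^+)-\psi(X_t^+)}{h_t},\qquad r_t'=\frac{\psi(X_t^-)-\psi(Y_t^-)}{h_t}
\]
are nonnegative martingales, because $e^{gt}$ times each numerator is a $\P$-martingale. So they converge almost surely to finite limits $r$ and $r'$. Since $h_t$ is bounded, it suffices to prove that $r=r'=0$ on $B_s$. We treat $r$; the other case is symmetric.

For $x\le y\le w$ in $E$ with $x\ne y$, define
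\[
\rho_t=\frac{\psi(\varphi_tw)-\psi(\varphi_ty)}{\psi(\varphi_ty)-\psi(\varphi_tx)},\qquad V(x,y,w)=\E^{x,y}\big[\,|\rho_1-\rho_0|\wedge1\big].
\]
The function $V$ is continuous, by dominated convergence. Moreover $V(X_n^-,X_n^+,Y_n^+)$ is the conditional expectation of $|r_{n+1}-r_n|\wedge1$ given $\Fc_{0,n}$. It tends to zero almost surely, by the dominated convergence theorem for conditional expectations \cite[Theorem 4.6.10]{Dur}.

At the times \eqref{eq:good} we have $(1+r_n+r_n')h_n\ge1/k$, so $h_n$ stays away from zero. Hence, almost surely on $B_s$, the triples $(X_n^-,X_n^+,Y_n^+)$ have a limit point $(x,y,w)$ with
\[
x\ne y,\qquad \rho_0=r,\qquad V(x,y,w)=0 .
\]
We show that these three facts force $r=0$.

Since $\rho_t$ is a $\P^{x,y}$-martingale, $V=0$ implies $\rho_t=r$ almost surely for each $t\le1$. The same holds under $\P$, which is equivalent to $\P^{x,y}$ on $\Fc_{0,1}$. By continuity and full support, $\rho_t=r$ for \emph{every} continuous path $Z$ starting at $0$. Fix $v\in E$ and take $Z_t=(t/\tau)v$ for $t\le\tau$. As $\tau\to0$, the mild formulation shows that $\varphi_\tau u\to u+v$ for each $u\in E$. Therefore
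\[
(1+r)\,\psi(y+v)=\psi(w+v)+r\,\psi(x+v)\qquad\text{for all }v\in E .
\]
Suppose that $r>0$. Then $(i,j)\mapsto\psi(y+i(w-y)+j(x-y))$ is a bounded harmonic function for the random walk on $\Z^2$ with steps $(1,0)$ and $(0,1)$, taken with probabilities $\frac1{1+r}$ and $\frac r{1+r}$. By the Choquet--Deny theorem \cite{CD}, a bounded harmonic function on an abelian group is invariant under the steps of the walk. Thus $\psi(x)=\psi(y)$, which contradicts $x\ne y$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:bif}}

(a) If $\chi<0$, there is $p>1$ with $\Lambda(p)<-g$. Consider the pair $(-\infty,+\infty)$. The density of $\P^{-\infty,+\infty}$ on $\Fc_{0,t}$ is at most $Ce^{gt}$. So by \eqref{eq:upper}, $\E^{-\infty,+\infty}D_t^p$ decays exponentially. By the Borel--Cantelli lemma and the Lipschitz bound on the flow, $D_t$ decays exponentially almost surely. By \eqref{eq:ac} this also holds under $\Q$. The stationary process $\|a_t^+-a_t^-\|$ is at most $D_t$, so it vanishes.

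\medskip
(b) The strict inequalities are Lemma \ref{lem:split}. Say that $u\in E$ is \emph{of type $\pm$} if $\psi(\varphi_t(\pm\infty))-\psi(\varphi_tu)\to0$. The set of points of type $+$ is increasing, and the set of points of type $-$ is decreasing. Almost surely no point has both types, because the positive stationary process $\psi(a_t^+)-\psi(a_t^-)$ does not tend to zero.

Fix $u\in E$. We have $\varphi_tu\le\varphi_t(+\infty)\le Y_t^+$ for every $s$. So Lemma \ref{lem:merge} shows that $u$ is of type $+$ almost surely under $\P^{-\infty,u}$. Likewise $u$ is of type $-$ almost surely under $\P^{u,+\infty}$. The law $\P^{-\infty,+\infty}$ is a convex combination of these two laws. By \eqref{eq:ac}, $\Q$-almost surely every point of a fixed countable dense set $\mathcal D\subset E$ has a type.

Let $O^+$ be the set of $u$ that lie strictly above some point of $\mathcal D$ of type $+$, and define $O^-$ symmetrically. These sets are open and disjoint, and their union is dense.

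If $u>z_0$, choose $u'\in\mathcal D$ with $z_0<u'<u$. If $u'$ were of type $-$, the positive stationary process $\psi(z_t)-\psi(a_t^-)$ would tend to zero. So $u'$ is of type $+$, and $u\in O^+$. In particular $a_0^+\in O^+$.

For $u\in O^+$, both $u$ and $a_0^+$ are of type $+$. By \eqref{eq:strict} and the stationarity of $\Q$, both $\varphi_tu$ and $a_t^+$ then approach $\varphi_t(+\infty)$ in probability. The argument for $O^-$ is symmetric.

\medskip
(c) Here $O^+=(z_0,\infty)$, so $z_0$ is determined by the noise. Let $y$ be a random equilibrium. By ergodicity and order preservation, one of $y>z$, $y=z$ and $y<z$ holds almost surely. In the first case the stationary process $y_t-a_t^+$ tends to zero in probability, so $y=a^+$. In the last case $y=a^-$. \qed

\subsubsection*{Proof of Theorem \ref{thm:yaglom}}

We first show that under $\P^{u^-,u^+}$ the pair $(X_t^-,X_t^+)$ converges in law to $(a_0^-,a_0^+)$ under $\Q$. Fix $s$. By \eqref{eq:TV}, the probability of $\varphi_{t-1,t}(E)\subset\Kc_k$ is close to $1$ for large $k$ and $t$. So Lemma \ref{lem:merge} and \eqref{eq:strict} give, for each $\eps>0$,
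\[
\limsup_{t\to\infty}\P^{u^-,u^+}\big(\|X_t^\pm-Y_t^\pm\|>\eps\big)\le Ce^{-cs}.
\]
By \eqref{eq:TV}, the law of $(Y_t^-,Y_t^+)$ is within $Ce^{-cs}$, in total variation, of its law under $\Q$. By stationarity the latter converges to the law of $(a_0^-,a_0^+)$. Letting $s\to\infty$ proves the claim.

Now
\[
e^{gt}\,\E\,\Gamma(X_t^-,X_t^+)=h_0\,\E^{u^-,u^+}\big[\Gamma(X_t^-,X_t^+)/h_t\big],
\]
so it remains to check that $\mathbf 1_{\{D_t>\delta\}}/h_t$ is uniformly integrable. On the event $\varphi_{t-1,t}(E)\subset\Kc_k$ it is bounded, by \eqref{eq:strict}. Since $D_t\le e^\alpha D_{t-1}$, the complementary event contributes at most
\[
h_0^{-1}e^{gt}\,\P(D_{t-1}>e^{-\alpha}\delta)\,\P(\varphi_1(E)\not\subset\Kc_k)\le C\,\P(\varphi_1(E)\not\subset\Kc_k).
\]
This tends to zero as $k\to\infty$, uniformly in $t$. The argument also covers the indicator of $\{\|x-y\|>\delta\}$ whenever $\Q(\|a_0^+-a_0^-\|=\delta)=0$. \qed

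\subsubsection*{Proof of Theorem \ref{thm:rate}}

We have already shown that $\Lambda(1)=-g$ and that $\Lambda'(1)$ exists. By \eqref{eq:upper} and Markov's inequality, $\limsup t^{-1}\log\P(D_t>\delta)\le-\kappa$.

\medskip
\emph{The case $\chi>0$.} By convexity $\kappa=g$, and $\Lambda(p)<\Lambda(1)$ for $p$ slightly less than $1$. So $g<\Ic(0)$. The upper bound $Ce^{-gt}$ follows from $\E D_t\le Ce^{-gt}$. By Lemma \ref{lem:split} and Theorem \ref{thm:yaglom}, there are $M,\eta>0$ such that for large $t$
\[
\P\big(\|X_t^\pm\|<M,\ X_t^+-X_t^->2\eta\big)\ge ce^{-gt}.
\]
Applying Lemma \ref{lem:hold}(b) to the midpoint of $X_t^\pm$ gives $\P(D_{t+T}>\delta)\ge ce^{-gt}$.

\medskip
\emph{The case $\chi\le0$.} By convexity $\kappa=\Ic(0)$, which is finite by Lemma \ref{lem:hold}(a). For the lower bound we use the following lemma.

\begin{lem}\label{lem:block}
For every $\eps>0$ there are $N$ and $M$, both as large as we like, such that
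\[
\P\big(\ell_N(u)\ge2,\ \|\varphi_Nu\|\le M\big)\ge e^{-N(\Ic(0)+\eps)}\qquad\text{whenever }\|u\|\le M .
\]
\end{lem}

\begin{proof}
For integers $L\ge1$, put $\Lambda_L(p)=L^{-1}\log\E_\pi\ell_L^p$. These functions vanish at $0$, and by \eqref{eq:FK} their derivatives lie in $[-C,\alpha]$. So they converge to $\Lambda$ uniformly on compact subsets of $[0,\infty)$. Also $\Lambda_L(p)\ge pr_0-C$, by Lemma \ref{lem:hold}(a). We may therefore fix $r>0$ so small that, for all large $L$,
\[
\inf_{p\ge0}\big(\Lambda_L(p)-4pr\big)\ge-\Ic(0)-\eps/4 .
\]

Let $N=n(t_0+L)$. Divide $[0,N]$ into $n$ gaps of length $t_0$, each followed by a block of length $L$. By supermultiplicativity, $\ell_N$ is at least the product of the corresponding factors.

By \eqref{eq:doeblin}, the joint law of the solution on the blocks is at least $2^{-n}$ times the law of $n$ independent stationary copies. For i.i.d.\ random variables $\xi_i$, Cram\'er's theorem \cite[Corollary 2.2.19]{DZ} states that
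\[
n^{-1}\log\P(\xi_1+\dots+\xi_n\ge nx)\to\inf_{p\ge0}\big(\log\E e^{p\xi_1}-px\big).
\]
So for large $L$, and then large $n$, the product of the block factors is at least $e^{4rnL}$ with probability at least
\begin{equation}\label{eq:mainprob}
e^{-nL(\Ic(0)+\eps/2)},
\end{equation}
uniformly in $u$.

By \eqref{eq:FK} and Lemma \ref{lem:R}, the product of the gap factors is at least $\exp(-C_1M^2-C_1\sum R_j^2)$. The sum runs over at most $nt_0$ integers, and $C_1$ does not depend on $L$ or $n$. Choose $M^2=rnL/C_1$. By \eqref{eq:Rsum} and Lemma \ref{lem:R}, for every $b$ there is $C_b$, independent of $L$ and $n$, such that
\[
\P\Big(C_1\sum R_j^2>2rnL\Big)+\P\big(\|\varphi_Nu\|>M\big)\le\big(C_be^{-bL}\big)^n .
\]
Take $b>\Ic(0)+\eps$ and $L$ large. Then this is negligible compared with \eqref{eq:mainprob} as $n\to\infty$. On the remaining event $\ell_N\ge e^{rnL}\ge2$ and $\|\varphi_Nu\|\le M$.
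\end{proof}

There are $\eta_0,M_0>0$ such that, with positive probability, $\|X_1^\pm\|\le M_0$ and $X_1^+-X_1^-\ge2\eta_0$. Take $N$ and $M\ge M_0$ from Lemma \ref{lem:block}. By Lemma \ref{lem:R}, we may add to the event in Lemma \ref{lem:block} the condition $\sup_{t\le N}\|\varphi_tu\|\le M'$, for a large $M'$, and lose at most half of the stated lower bound. Put $\eta=\min(\eta_0,\eta_N/M')$.

Let $w_t$ be the solution started at time $1$ from the midpoint of $X_1^\pm$. Suppose that at some time
\[
\|w\|\le M,\qquad X^-\le w-\eta,\qquad w+\eta\le X^+ .
\]
If the event above occurs for $w$ during the next $N$ units of time, then these three inequalities hold again at the end, by Lemma \ref{lem:lin}. By the Markov property they hold at time $1+kN$ with probability at least $c\,2^{-k}e^{-kN(\Ic(0)+\eps)}$. Apply Lemma \ref{lem:hold}(b) over a final interval whose length lies in $[T,T+N]$. We obtain
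\[
\liminf_{t\to\infty}\frac1t\log\P(D_t>\delta)\ge-\Ic(0)-\eps-\frac{\log2}N .
\]
Since $\eps$ is arbitrary and $N$ can be taken large, the proof is complete. \qed

\subsubsection*{Proof of Corollary \ref{cor:Qprocess}}

For all but countably many $\delta<\delta_0$, Theorems \ref{thm:rate} and \ref{thm:yaglom} give $e^{gT}\P(D_T>\delta)\to c(\delta)h_0$ for every ordered pair, where $c(\delta)>0$ does not depend on the pair. The left side is bounded uniformly over pairs. Let $B'\in\Fc_{0,t'}$. The Markov property at time $t'$ and dominated convergence give
\[
\P(B'\mid D_T>\delta)\to\E[\mathbf 1_{B'}e^{gt'}h_{t'}]/h_0=\P^{u^-,u^+}(B').
\]
Take $B'=\theta^{-s}B$ and use \eqref{eq:TV}. \qed

\section{Two worked examples}\label{sec:examples}

We now determine the sign of $\chi$ for $f(x)=\alpha x-x^3$, first in one dimension and then on the circle.

\subsection{The pitchfork normal form}

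\begin{thm}\label{thm:pitch}
For \eqref{eq:pitch} there is a constant $a_c\in(\frac12,\frac32)$ such that $\chi$ has the sign of $\alpha-a_c\sigma$. The function $\alpha\mapsto\kappa$ is strictly decreasing on $(0,\infty)$. At $\alpha_c=a_c\sigma$ it is $C^1$ but not $C^2$.
\end{thm}

\begin{proof}
Rescaling space by $\sqrt\sigma$ and time by $1/\sigma$, we may take $\sigma=1$. By \cite[Lemma 4.1]{BBBE}, $-\Lambda(p)$ is the lowest eigenvalue on $L^2(\R)$ of
\[
H_p=-\tfrac12\partial_x^2+V_p,\qquad V_p=\tfrac12(x^3-\alpha x)^2+(p-\tfrac12)(3x^2-\alpha).
\]
This eigenvalue is simple, and it and its ground state depend analytically on $(\alpha,p)$. Write $[\,\cdot\,]_p$ for the average against the square of the normalized ground state. Perturbation theory gives $\Lambda'(p)=\alpha-3[x^2]_p$ and $\Lambda''(p)>0$. In particular $\chi<0$ for $\alpha\le0$.

\medskip
\emph{Step 1: $\chi/\alpha$ has positive derivative for $0<\alpha<3/\sqrt2$.} Put $x=\sqrt\alpha\,y$ and $\beta=\alpha^2$. Up to an additive constant, $\alpha H_1$ becomes $-\frac12\partial_y^2+\tilde V$, where
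\[
\tilde V=\tfrac12\beta^2y^2(1-y^2)^2+\tfrac32\beta y^2 .
\]
Moreover $\chi/\alpha=1-3[y^2]_1$. The derivative of $\partial_\beta\tilde V$ with respect to $y^2$ is
\[
\beta(1-y^2)(1-3y^2)+\tfrac32\ge\tfrac32-\tfrac\beta3 .
\]
So $\partial_\beta\tilde V$ is strictly increasing in $|y|$ when $\beta<9/2$.

Let $\phi$ be the even positive normalized ground state in the variable $y$, and let $q=\partial_\beta\log\phi$. Differentiating the eigenvalue equation gives
\[
(\phi^2q')'=2\big(\partial_\beta\tilde V-[\partial_\beta\tilde V]_1\big)\phi^2 .
\]
On $(0,\infty)$ the right side is first negative and then positive, and $\phi^2q'$ vanishes at both ends. Hence $q'<0$ there. The derivative $\partial_\beta[y^2]_1$ is twice the covariance of $y^2$ and $q$, so it is negative.

\medskip
\emph{Step 2: the sign of $\chi$ at particular values.} Let $v=[x^2]_1$. Dropping the first term of $V_1$ and using the uncertainty principle gives
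\[
g\ge\frac1{8v}+\frac{3v-\alpha}2 .
\]
The right side equals $3/(8\alpha)$ at $v=\alpha/3$. It decreases for $v<1/\sqrt{12}$ and increases for $v>1/\sqrt{12}$. Therefore $g\ge3/(8\alpha)$ if $\alpha\ge\frac32$ and $\chi\le0$, and also if $\alpha=\frac12$ and $\chi\ge0$.

On the other hand, the trial function $e^{-\omega x^2/2}$ gives
\[
g\le\frac{(\omega-\alpha)^2}{4\omega}+\frac{3(\omega-\alpha)}{4\omega^2}+\frac{15}{16\omega^3}.
\]
With $\omega=2$, this bound is $\frac{87}{128}<\frac34$ at $\alpha=\frac12$, and $\frac{31}{128}<\frac14$ at $\alpha=\frac32$. With $\omega=\alpha\ge2$, it is $15/(16\alpha^3)<3/(8\alpha)$. So $\chi<0$ at $\alpha=\frac12$, and $\chi>0$ at $\alpha=\frac32$ and for all $\alpha\ge2$. Since $2<3/\sqrt2$, Step 1 shows that $\chi$ has exactly one zero $a_c$. It lies in $(\frac12,\frac32)$ and is simple.

\medskip
\emph{Step 3: the function $\kappa$.} For $\alpha>0$, the function $\Lambda$ has a unique minimizer $p_*$, by strict convexity and Lemma \ref{lem:hold}(a). It satisfies $[x^2]_{p_*}=\alpha/3$. For $\alpha<a_c$ we have $p_*>1$ and $\kappa=-\Lambda(p_*)$. Using $[x^4]\ge[x^2]^2$, we find
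\[
\frac{\rmd\kappa}{\rmd\alpha}=[\partial_\alpha V_p]_{p_*}=\tfrac12-p_*+[\alpha x^2-x^4]_{p_*}\le-\tfrac12+\tfrac29\alpha^2<0 .
\]

For $\alpha\ge a_c$ we have $\kappa=g$. Take $\alpha_1<\alpha_2$, and label the generators $L_i$, gaps $g_i$, eigenfunctions $\psi_i$ and measures $\pi_i$ accordingly. Each $\psi_i$ is increasing, and it is odd by symmetry and simplicity. We have $L_2\psi_1=-g_1\psi_1+(\alpha_2-\alpha_1)x\psi_1'$. Integrating against $\psi_2\pi_2$ gives
\[
(g_1-g_2)\int\psi_1\psi_2\,\rmd\pi_2=(\alpha_2-\alpha_1)\int x\psi_1'\psi_2\,\rmd\pi_2>0 .
\]
So $g_2<g_1$.

Finally, $\Ic_\alpha(0)$ and $g$ are analytic near $a_c$. Their difference is
\[
\Lambda(1)-\Lambda(p_*)=(1+o(1))\frac{\chi^2}{2\Lambda''(1)},
\]
which vanishes to exactly second order at $a_c$. So $\kappa$ is $C^1$ but not $C^2$ there.
\end{proof}

\begin{rmk}
For $\alpha=\sigma=1$, the computer-assisted proof of \cite[Theorem 5.5]{BBBE} places $p_*$ in $[0.71646,0.71648]$. This improves our bound to $a_c<1$. In particular, the local minimum of $\Ic_\alpha(0)$ found in \cite{BBBE} lies in the regime where $\kappa=g<\Ic_\alpha(0)$. No other statement here relies on a computer.
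\end{rmk}

\subsection{The stochastic Allen--Cahn equation}

Both regimes also occur in infinite dimensions. We work in setting (2), with any fixed $\nu>0$.

\begin{thm}\label{thm:AC}
Consider $\rmd u=(\nu\partial_x^2u+\alpha u-u^3)\,\rmd t+\sigma\,\rmd W$ on the circle.
\begin{itemize}
\item[(a)] For every $\sigma>0$ there is $\alpha_0>0$ such that $\chi<0$ for all $\alpha<\alpha_0$.
\item[(b)] For every $\alpha>0$ there is $\sigma_0>0$ such that $\chi>0$ for all $\sigma<\sigma_0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) An energy estimate in $H$ shows that $\chi$ is at most the $\hat\Q$-mean of the top eigenvalue of $A+\alpha-3z_0^2$. Since $z_0\ne0$ almost surely, $\chi<0$ for $\alpha\le0$. Write $\Lambda_\alpha$ to show the dependence on $\alpha$. Then $\Lambda_0(p)<\Lambda_0(1)$ for some $p>1$. It suffices to prove that $\Lambda_\alpha(p)$ is continuous at $\alpha=0$ for each $p>0$, since this inequality then persists for small $\alpha$.

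Start the solution at $u=0$. As a function of the path, $K_t$ for the parameter $\alpha$ is $e^{\alpha t}$ times $K_t$ for the parameter $0$. The two path laws are related by the Girsanov density $\mathcal E_t$ for the drift $\alpha u$. For each real $b$, Lemma \ref{lem:R} and \eqref{eq:Rsum} give
\[
\E\,\mathcal E_t^b\le\Big(\E\exp\Big(C_b\alpha^2\int_0^t\|u_r\|^2\rmd r\Big)\Big)^{1/2}\le e^{o(1)(t+1)}\qquad\text{as }\alpha\to0 .
\]
For $q>1$, H\"older's inequality now gives
\[
q\Lambda_0(p/q)-o(1)\le\Lambda_\alpha(p)\le\Lambda_0(qp)/q+o(1).
\]
Let $\alpha\to0$ and then $q\downarrow1$.

\medskip
(b) We show that $\Lambda(p)<-g$ for some small $p>0$. By convexity this implies $\chi>0$.

\emph{Step 1: the gap is exponentially small.} Fix $\rho<\sqrt\alpha$ so small that $f'\le-\alpha$ within distance $3\rho$ of $\pm\sqrt\alpha$. Let $\mathcal N$ be the union of the closed $\rho$-balls in $E$ around $\pm\sqrt\alpha$. Suppose that $u$ is in one of these balls and that $\zeta=\sup_{t\le1}\|Z_t\|$ is small enough. The maximum principle for $\varphi_tu-Z_t$ then shows that, for $t\le1$, the distance of $\varphi_tu$ from the center is at most $\rho e^{-\alpha t}+C\zeta$. So the solution stays within $2\rho$ of the center, and is back in the ball at time $1$. For small $\sigma$, the required bound on $\zeta$ fails with probability at most $q=e^{-c_0/\sigma^2}$, for some $c_0>0$.

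For the pair $\pm\sqrt\alpha$ it follows that $\E D_n\ge c(1-q)^n$. Since $\E D_n\le Ce^{-gn}$, we get $g\le2q$.

\emph{Step 2: the wells are easy to reach.} We claim that for every $\eps>0$ there is an integer $T$ such that, for small $\sigma$,
\begin{equation}\label{eq:hit}
\inf_{u\in E}\P(\varphi_Tu\in\mathcal N)\ge e^{-\eps/\sigma^2}.
\end{equation}
We use a classical argument for monotone semiflows \cite{Hir}. Without noise the equation is a gradient flow with relatively compact orbits, so every orbit accumulates at an equilibrium $v$. If $v\ne\pm\sqrt\alpha$, then $v$ is linearly unstable. For $v=0$ this is clear. For nonconstant $v$ it holds because $\partial_xv$ is a sign-changing eigenfunction with eigenvalue zero.

Adding to an unstable $v$ a small multiple of its positive principal eigenfunction gives a subsolution. The orbit of this subsolution increases to an equilibrium. That equilibrium attracts an orbit from below, so it is not linearly unstable, and hence it equals $\sqrt\alpha$. Thus every initial condition strictly above $v$ converges to $\sqrt\alpha$. An arbitrarily small positive force, applied for one unit of time, moves all points close enough to $v$ strictly above $v$. So every point of $E$ can be steered into the $\rho/2$-ball around $\sqrt\alpha$ or $-\sqrt\alpha$ by a force $k$ with $\int\|k_t\|_H^2\,\rmd t\le\eps$.

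These two balls are forward invariant without noise. Let $\Kc$ be the compact closure of the image of $E$ under the noiseless time-one map. Finitely many such forces and one time $T-2$ serve for a whole neighborhood of $\Kc$, and they still lead into $\mathcal N$ if $Z$ is slightly perturbed. If the stochastic convolutions on $[0,1]$ and $[1,2]$ are small, then $\varphi_1(E)$ lies in a fixed bounded set (see Appendix \ref{app:R}), and $\varphi_2(E)$ lies in that neighborhood of $\Kc$. By the Cameron--Martin formula, $Z$ is close to the path generated by $k$ with probability at least $\frac12e^{-\eps/(2\sigma^2)}$ for small $\sigma$. This proves \eqref{eq:hit}.

\emph{Step 3: conclusion.} Take $\eps=c_0/4$ and $L=\lceil e^{2\eps/\sigma^2}\rceil$, so that $Lq\to0$ as $\sigma\to0$. By \eqref{eq:hit} and Step 1, the following holds with probability tending to $1$, uniformly in $u$. The solution enters $\mathcal N$ before time $L/4$, and then stays within $2\rho$ of $\sqrt\alpha$ or $-\sqrt\alpha$ until time $L$. On this event $\|K_L\|\le e^{-\alpha L/2}$, and in any case $\|K_L\|\le e^{\alpha L}$. Hence $\sup_u\E\|K_L(u)\|^{1/L}\le e^{-\alpha/4}$ for small $\sigma$. By submultiplicativity,
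\[
\Lambda(1/L)\le-\frac\alpha{4L}<-2q\le-g .\qedhere
\]
\end{proof}

\section{Outlook}

For the systems considered here, the whole moment Lyapunov function determines the rate of synchronization, and its slope at $p=1$ locates a bifurcation of the conditioned dynamics. We list some questions that our arguments do not settle.

\subsubsection*{The critical case and prefactors}

For $\chi\le0$ we identify the rate only on the exponential scale. The analogy with \cite{GKV} suggests prefactors $t^{-3/2}$ for $\chi<0$ and $t^{-1/2}$ for $\chi=0$. We have not determined the conditioned attractor at $\chi=0$, or the Lyapunov exponents of $a^\pm$ for $\chi>0$.

\subsubsection*{Systems in infinite dimensions}

For the Allen--Cahn equation we do not know whether $\chi$ changes sign only once as $\alpha$ varies. It would also be natural to treat degenerate noise, and the singular equations of \cite{GT}.

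\subsubsection*{Systems without an order}

The bound \eqref{eq:upper} uses no monotonicity. The identity $\Lambda(1)=-g$ and the construction of $\Q$ do use it. For a general flow with $\Lambda'(1)>0$, we do not expect the rate of synchronization to be determined by the linearization alone.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:R}}\label{app:R}

For an integer $\mu\ge0$, let $Z^\mu$ be the stochastic convolution for $A-\mu$, and let $\zeta_\mu=\sup_{t\le2}\|Z_t^\mu\|$. The function $w=\varphi_tu-Z_t^\mu$ solves
\[
\partial_tw=Aw+f(w+Z^\mu)+\mu Z^\mu .
\]
Where $w\ge2\zeta_\mu+C_\mu$, the last two terms sum to at most $-cw^3$, with $c$ independent of $\mu$. So $2\zeta_\mu+C_\mu+y(t)$ is a supersolution if $y'=-cy^3$ and $y(0)=\|u\|$. Together with the symmetric lower bound, this gives
\[
\|\varphi_tu\|\le3\zeta_\mu+C_\mu+\min(\|u\|,Ct^{-1/2}),\qquad0<t\le2 .
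\]
Put $R=1+C+\inf_\mu(3\zeta_\mu+C_\mu)$. The maximal variance of the Gaussian field $Z^\mu$ tends to zero as $\mu\to\infty$. By Borell's inequality, for each $b$ we have $\E e^{b\zeta_\mu^2}<\infty$ for large $\mu$. This proves the moment bound.

Now apply the mild formulation on $[t-\tau,t]$. It shows that $\varphi_t(E)$ lies within $O(\tau)$ of a translate of the relatively compact set $e^{\tau A}\varphi_{t-\tau}(E)$. Hence $\varphi_t(E)$ is totally bounded. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}

Part (a) follows from the Bismut--Elworthy--Li formula \cite[Chapter 6]{Cer},
\[
\la\nabla P_1\Psi(u),v\ra=\sigma^{-1}\E\Big[\Psi(\varphi_1u)\int_0^1\la K_t(u)v,\rmd W_t\ra\Big],
\]
because $K_t$ has norm at most $e^{\alpha t}$ on $H$.

For (b) we use a Harnack inequality in the sense of Wang \cite{Wang}. Given $u,u'\in E$, put $\gamma_t=u'+t(u-u')$. On $[0,1]$, the process $\varphi_t(\gamma_t)$ solves \eqref{eq:main} with the extra adapted drift $K_t(\gamma_t)(u-u')$, which is bounded by $e^{|\alpha|}\|u-u'\|$. It starts at $u'$ and ends at $\varphi_1u$. Girsanov's theorem and the Cauchy--Schwarz inequality give
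\[
(P_1\Psi(u'))^2\le e^{C\|u-u'\|^2}P_1(\Psi^2)(u).
\]
Averaging $u$ over the unit ball with respect to $\pi$, we get $|P_1\Psi(u')|\le Ce^{C\|u'\|^2}\|\Psi\|_{L^2(\pi)}$. Apply $P_1$ once more and use Lemma \ref{lem:R}. This gives $\sup_E|P_2\Psi|\le C\|\Psi\|_{L^2(\pi)}$, so $P_2$ is Hilbert--Schmidt.

The Harnack inequality also shows that the measures $P_1(u,\cdot)$ are mutually equivalent. So $\pi$ is ergodic and $g>0$. By duality $P_2$ maps $L^1(\pi)$ boundedly into $L^2(\pi)$. Hence for $t\ge4$
\[
\sup_E\Big|P_t\Psi-\int\Psi\,\rmd\pi\Big|\le Ce^{-gt}\|\Psi\|_{L^1(\pi)},
\]
which implies \eqref{eq:doeblin}. \qed

\subsection{Proof of Lemma \ref{lem:Lambda}}

The limit exists by submultiplicativity, and it is convex by H\"older's inequality. It is finite because $\E_\pi\ell_t^p\ge e^{-Cpt}$, by \eqref{eq:FK} and Jensen's inequality. By \eqref{eq:doeblin} and \eqref{eq:compare},
\[
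\sup_u\E\|K_{t_0+t+1}(u)\|^p\le C\,\E_\pi J_t^p ,
\]
which proves the claim for $J_t$.

Let $p>0$ and $q>1$. By \eqref{eq:compare}, Lemma \ref{lem:R} and H\"older's inequality,
\[
\E_\pi J_t^{p/q}\le C_q(\E_\pi\ell_{t+1}^p)^{1/q}.
\]
So the lower growth rate of $\E_\pi\ell_t^p$ is at least $q\Lambda(p/q)$, which tends to $\Lambda(p)$ as $q\downarrow1$. For fixed $u$, the variable $\ell_{t_0}(u)$ has all negative moments. Hence \eqref{eq:doeblin} gives
\[
\tfrac12\E_\pi\ell_t^{p/q}\le\E\big(\ell_{t_0+t}(u)/\ell_{t_0}(u)\big)^{p/q}\le C_{u,q}\big(\E\|K_{t_0+t}(u)\|^p\big)^{1/q},
\]
and we conclude in the same way. \qed

\subsection{Proof of Lemma \ref{lem:hold}}

For all $M,\eps,T>0$,
\begin{equation}\label{eq:tube}
\inf_{\|u\|\le M}\P\big(\|\varphi_tu\|\le Me^{-t}+\eps\text{ for all }t\le T\big)>0 .
\end{equation}
Indeed, if $f(u)$ is replaced by $-u$, this probability is at least $\P(\sup_{t\le T}\|Z^1_t\|\le\eps)>0$. On the event in question the two drifts differ by a bounded amount. So \eqref{eq:tube} follows from Girsanov's theorem and the Cauchy--Schwarz inequality.

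(a) Choose $M$ and $r_0>0$ with $f'\ge r_0$ on $[-2M,2M]$. Iterate \eqref{eq:tube} with $\eps=M/2$ and $T=1$. The stationary solution then stays in the ball of radius $2M$ up to time $L$ with probability at least $e^{-CL}$. On this event $\ell_L\ge e^{r_0L}$.

(b) Let $(-b^-,b^+)$ be the interval that defines $\delta_0$, and fix $0<b<b^+$. There are $c,\eps>0$ such that $f(y+\rho)-f(y)\ge c\rho$ for $|y|\le2\eps$ and $0\le\rho\le b$. Work on the event in \eqref{eq:tube}, and choose $t_1$ with $Me^{-t_1}\le\eps$. The difference $w_t=\varphi_t(u+\eta)-\varphi_tu$ is at least a deterministic $\eta'>0$ at time $t_1$, because both solutions are bounded until then. After that, $\min(\eta'e^{c(t-t_1)},b)$ is a subsolution of the equation for $w$. So $w_t\ge b$ from a fixed time on. The same argument applies to $u-\eta$ and $b^-$. Since $\delta<b^++b^-$, the claim follows. \qed

\end{document}
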